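\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

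\begin{center}
\Large\textbf{Least Supersolutions and the Breakdown of Particle Systems\\
with Interaction through Local Times}

\vspace{1em}
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Baker, Hambly \& Jettkant showed that a system of reflected Brownian motions, pushed towards the origin by one another's local times, has a unique maximal solution, and they characterised its breakdown. We give a simpler proof. The solution is defined in one go as the least nondecreasing process that keeps the particles nonnegative. A single comparison with a step function then yields its continuity, the condition on active nodes, and the state at breakdown. The criterion for a finite breakdown time reduces to a question about a polyhedral cone, and we correct a quantifier in its original statement. The same method proves the corresponding theorem for the McKean--Vlasov limit.
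\end{abstract}

\section{Introduction}

This article concerns Brownian particles on $[0,\infty)$ whose reflection terms at the origin drive the other particles downwards. Under strong feedback, such a system cannot be continued past a certain time. Baker, Hambly \& Jettkant \cite{BHJ} determined when this happens, both for finite networks and in the mean-field limit. We reprove their main theorem, on finite networks, by an order argument, and then apply that argument to the mean-field equation. Numbered references to \cite{BHJ} are to its arXiv version.

\subsection{Finite Particle System}

Let $\bN=\{1,\dots,N\}$ and let $Q=(q_{ij})$ be an $N\times N$ matrix with nonnegative entries. Let $\bW$ be a Brownian motion in $\R^N$ with a possibly singular covariance matrix $A=(a_{ij})$, and let $\xi\in[0,\infty)^N$ be a random vector independent of $\bW$. Together they generate the filtration $\mathbb{F}^N$. The particles and their reflection terms are related by
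\begin{equation}\label{eq:ps}
\bX_t=\xi+\bW_t+R\bL_t,\qquad R=\mathbb{I}-Q.
\end{equation}

Call a node $i\in\bN$ \emph{noisy} if $a_{ii}>0$, and draw an edge $j\to i$ if $q_{ij}>0$. For $I\subset\bN$, the set $I^a$ of \emph{active nodes} consists of the noisy nodes of $I$ and all nodes that can be reached from them along a path inside $I$. The map $I\mapsto I^a$ is increasing, and
\begin{equation}\label{eq:inactive}
i\in I\setminus I^a\quad\Longrightarrow\quad a_{ii}=0\ \text{ and }\ q_{ij}=0\text{ for all }j\in I^a.
\end{equation}
We write $B[I]=(b_{ij})_{i,j\in I}$ for principal submatrices and $\rho$ for the spectral radius, which is $-\infty$ for the empty matrix. By the Perron--Frobenius theorem, $\rho(Q[I])$ is nondecreasing in $I$, and for $I\neq\emptyset$ it is an eigenvalue of $Q[I]$ with a nonnegative left eigenvector. The set of these eigenvectors is denoted by $\cE(I)$.

We also use Skorokhod's lemma \cite[Section 14.2]{Whitt}. For a c\`adl\`ag path $z$ with $z_0\ge0$, there is exactly one nondecreasing c\`adl\`ag $k$ with $k_0=0$ such that $x=z+k\ge0$ and $\int\mathbf{1}_{\{x>0\}}\,\dd k=0$, namely $k_t=\sup_{s\le t}(-z_s)_+$. The pair $(x,k)$ is said to solve the \emph{Skorokhod problem} for $z$.

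\begin{definition}\label{def:ps}
Let $\tau$ be an $\mathbb{F}^N$-stopping time and $\bL$ a continuous adapted process on $[0,\tau)$. Define $\bX$ by \eqref{eq:ps}, and put $I_t=\{i:X^i_t=0\}$ and $Q_t=Q[I^a_t]$. We call $(\bL,\tau)$ a \emph{solution} if, on $[0,\tau)$ and for every $i\in\bN$,
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $(X^i,L^i)$ solves the Skorokhod problem for $\xi_i+W^i-\sum_jq_{ij}L^j$;
\item the measure $\dd L^i$ does not charge $\{t:i\notin I^a_t\}$.
\end{enumerate}
It is \emph{maximal} if $\tau'\le\tau$ for every solution $(\bL',\tau')$ that agrees with it on $[0,\tau\wedge\tau')$.
\end{definition}

If $\tau<\infty$, then $I_\tau$ and $Q_\tau$ are defined from $\bX_\tau:=\bX_{\tau-}$. This limit exists by Lemma \ref{lem:sk}, and $\bX_{0-}$ means $\xi$. The following is \cite[Theorem 1.4]{BHJ}, with the correction explained in Remark \ref{rem:quantifier}.

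\begin{theorem}\label{thm:ps}
There is a unique maximal solution $(\bL,\tau_N)$ of \eqref{eq:ps}. Almost surely,
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\rho(Q_t)<1$ for all $t<\tau_N$, while $\rho(Q_{\tau_N})\ge1$ if $\tau_N<\infty$;
\item $\tau_N>0$ if and only if $\rho(Q_0)<1$;
\item $\tau_N<\infty$ if and only if at least one of these conditions is met:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\rho(Q[\bN^a])>1$;
\item $\rho(Q[\bN^a])=1$, and for some $I\subset\bN$ with $\rho(Q[I^a])=1$ there is $v\in\cE(I^a)$ with $v^\top A[I^a]v>0$;
\item $\rho(Q_0)=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:quantifier}
Condition (b) is printed in \cite{BHJ} with ``for all $I$'' in place of ``for some $I$''. The printed condition implies ours (take $I=\bN$), so the ``if'' half of the printed statement is contained in Theorem \ref{thm:ps}. The ``only if'' half is false as printed. Let $N=3$ and $q_{11}=q_{23}=q_{32}=1$, with all other weights zero. Let $W^1$, $W^2$ be independent standard Brownian motions, $W^3=-W^2$, and $\xi=(1,1,1)$. Then $X^1=1+W^1$, so $\tau_N<\infty$ almost surely. However, (a) and (c) fail, and so does the printed (b), because $\cE(\{2,3\})$ consists of multiples of $(1,1)$, for which $v^\top A[\{2,3\}]v=0$. This appears to be a slip, since the proof of the ``only if'' half in \cite{BHJ} starts from the negation of our (b).
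\end{remark}

The proof in \cite{BHJ} is local. A contraction in a weighted norm gives a solution for a short time, solutions are pasted along an essential supremum of their lifetimes, and the contraction is restarted at the resulting stopping time. We need none of these steps. Call a nondecreasing path $\bF\ge0$ a \emph{supersolution} if $\xi+\bW+R\bF\ge0$. Monotone iteration produces an adapted process $\bL$, possibly infinite, which lies below every supersolution. To bound $\bL$ it is enough to write down a supersolution, and one choice does all the work: follow $\bL$ up to some time, then take a single small step (Lemma \ref{lem:step}).

For part (iii), we show that ``(a) or (b)'' is equivalent to
\begin{equation}\label{eq:D}
v^\top Av>0\ \text{ for some }v\in\cC,\qquad\text{where }\ \cC=\{v\in[0,\infty)^N:v^\top R\le0\}.\tag{D}
\end{equation}
Under \eqref{eq:D}, the nonnegative process $v^\top\bX$ lies below a Brownian motion. Otherwise, $v^\top\bX$ is conserved for every $v\in\cC$. This treats the critical and supercritical cases together, with no estimate on the growth of the reflection terms.

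\subsection{Mean-Field Limit}

Now let $W$ be a standard real Brownian motion, $\xi\ge0$ an independent random variable, and $\alpha\ge0$. The mean-field equation associated with the weights $q_{ij}=\alpha/N$ is
\begin{equation}\label{eq:mf}
X_t=\xi+W_t-\alpha\ell_t+L_t,\qquad\ell_t=\ev L_t.
\end{equation}
A \emph{solution} is a pair $(\ell,T)$, with $T\in[0,\infty]$ and $\ell$ c\`adl\`ag on $[0,T)$, such that $\ell_t=\ev L_t$ for the solution $(X,L)$ of the Skorokhod problem for $\xi+W-\alpha\ell$. Maximality and $X_T:=X_{T-}$ are defined as before. The next result is \cite[Theorem 1.12]{BHJ}.

\begin{theorem}\label{thm:mf}
There is a unique maximal solution $(\ell,T)$ of \eqref{eq:mf}. The function $\ell$ is continuous, and it extends continuously to $T$ if $T<\infty$. Furthermore,
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\alpha\pr(X_t=0)<1$ for all $t<T$, while $\alpha\pr(X_T=0)\ge1$ if $T<\infty$;
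\item $T>0$ if and only if $\alpha\pr(\xi=0)<1$;
\item $T<\infty$ if and only if either $\alpha>1$, or $\alpha=1$ and $\xi=0$ almost surely.
\end{enumerate}
\end{theorem}

The results of \cite{BHJ} on propagation of chaos and long-time behaviour are not revisited here.

\subsection{Related Literature}

For $\rho(Q)<1$, Harrison \& Reiman \cite{HR} solved \eqref{eq:ps} by a contraction argument. In that regime, the description of the reflection term as a least element is classical; see Reiman \cite{Reiman}, Chen \& Mandelbaum \cite{CM} and Whitt \cite[Section 14.2]{Whitt}. Cuchiero, Rigger \& Svaluto-Ferro \cite{CRS} construct the minimal solution of the supercooled Stefan problem by iterating a monotone map from zero, and we borrow this device. Atar \cite{Atar} studies \eqref{eq:mf} for all real $\alpha<1$, where there is no breakdown.

Closest to our approach is the work of Baker \& Chatterjee \cite{BC}, in which the noise is a jump process with finitely many jumps in bounded intervals. They use the cone $\cC$ and Farkas' lemma to decide whether a given jump can be absorbed, and they note that the least response to it is a limit of monotone iterates. Their construction moves from one jump to the next and does not cover Brownian noise. We know of no proof of Theorem \ref{thm:ps} other than the original one.

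Several ideas are taken from \cite{BHJ}. A Perron eigenvector of the active nodes charges a noisy node, and pairing it with $\bX$ forbids continuation (Lemmas 2.1 and 2.2 there). Two solutions are compared at the first time they differ (Lemma 2.4 and Proposition 3.4 there), and $\xi$ is truncated when $\alpha>1$ (Lemma 1.10 there). We prove everything we use from that paper. The main new ingredients are the step-function comparisons, Lemmas \ref{lem:step} and \ref{lem:step_mf}, and the reduction to \eqref{eq:D} in Lemma \ref{lem:cone}.

\subsection{Outline of the Paper}

Theorem \ref{thm:ps} is proved in Section \ref{sec:ps} and Theorem \ref{thm:mf} in Section \ref{sec:mf}. The two sections are independent. Both use an elementary lemma on one-dimensional reflection, given in Appendix \ref{sec:app}.

\section{Interacting Particle System}\label{sec:ps}

Inequalities between vectors are entrywise, and vectors indexed by a subset of $\bN$ are extended by zero. We may assume that $\bW$ takes values in the range of $A$. Thus $v^\top\bW\equiv0$ whenever $Av=0$, or equivalently $v^\top Av=0$. In particular, $W^i\equiv0$ unless $i$ is noisy.

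Call $I\subset\bN$ \emph{blocked} if $\rho(Q[I^a])\ge1$, and set
\[
I(x)=\{i:x_i=0\},\qquad K=\{x\in[0,\infty)^N:I(x)\text{ is blocked}\}.
\]
Supersets of blocked sets are blocked, so $K$ is closed. For $v\ge0$, the inequality $(v^\top R)_j\le0$ is automatic when $v_j=0$. Hence $\cE(I^a)\subset\cC$ for every blocked $I$.

\begin{lemma}\label{lem:alt}
Let $I\subset\bN$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $I$ is not blocked, there is $h\ge0$, supported in $I^a$, with $(Rh)_i=\mathbf{1}_{\{i\in I^a\}}$ for all $i\in I$.
\item $I$ is blocked if and only if some $v\in\cC$ supported in $I$ is positive at a noisy node.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $h=\sum_{n\ge0}Q[I^a]^n\mathbf{1}$ and use \eqref{eq:inactive}.

If $I$ is not blocked and $v\in\cC$ is supported in $I$, then $0\ge v^\top Rh=\sum_{i\in I^a}v_i$, so $v$ vanishes at all noisy nodes. If $I$ is blocked, take $v\in\cE(I^a)$. Since $\rho(Q[I^a])v_j\ge v_iq_{ij}$ for $i,j\in I^a$, positivity of $v$ propagates backwards along edges in $I^a$, and so it reaches a noisy node.
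\end{proof}

We now construct the solution, path by path. For $\bF$ with values in $[0,\infty]^N$, and with $0\cdot\infty=0$, let
\[
\Phi^i_t(\bF)=\sup_{s\le t}\bigl((Q\bF_s)_i-\xi_i-W^i_s\bigr)_+.
\]
By Skorokhod's lemma, Definition \ref{def:ps}\,(i) says that $\bL=\Phi(\bL)$ on $[0,\tau)$. Since $\Phi$ is monotone, its iterates $\Phi^{\circ n}(0)$ increase with $n$. They are continuous, nondecreasing, adapted and start from zero. From now on,
\[
\bL=\sup_n\Phi^{\circ n}(0).
\]
This process is nondecreasing and adapted, with $\bL_0=0$. Exchanging suprema shows that it is left-continuous and that $\bL=\Phi(\bL)$. We call $\bL_t$ \emph{finite} if all its entries are, and then $\bX_t=\xi+\bW_t+R\bL_t\ge0$.

A \emph{supersolution} on $[0,t]$ is a nondecreasing, not necessarily continuous, $\bF\colon[0,t]\to[0,\infty)^N$ with $\xi+\bW+R\bF\ge0$. It satisfies $\Phi(\bF)\le\bF$, so by induction it dominates every iterate. Therefore
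\begin{equation}\label{eq:least}
\bL\le\bF\ \text{ on }[0,t]\quad\text{for every supersolution }\bF\text{ on }[0,t].
\end{equation}

The next lemma is the core of the proof. The limit $\bX_{t-}$ in it exists by Lemma \ref{lem:sk}, applied to each coordinate.

\begin{lemma}\label{lem:step}
Let $t\in[0,\infty)$. Suppose that $\bL$ is finite on $[0,t)$ and that $x=\bX_{t-}\notin K$. Then $\bL$ is finite near $t$ and continuous at $t$, and $L^i$ is constant near $t$ for every $i\notin I(x)^a$.
\end{lemma}

\begin{proof}
Let $I=I(x)$ and take $h$ from Lemma \ref{lem:alt}. For $\delta>0$, put $s=(t-\delta)_+$ and $\epsilon=\max_i\max_{s\le u\le t+\delta}|W^i_u-W^i_s|$. Define
\[
\bF=\bL\ \text{ on }[0,s],\qquad\bF=\bL_s+\epsilon h\ \text{ on }(s,t+\delta].
\]
For $u\in(s,t+\delta]$, the $i$th entry of $\xi+\bW_u+R\bF_u$ is
\[
X^i_s+(W^i_u-W^i_s)+\epsilon(Rh)_i.
\]
If $i\in I^a$, this is at least $0-\epsilon+\epsilon=0$. If $i\in I\setminus I^a$, it equals $X^i_s\ge0$. If $i\notin I$, it tends to $x_i>0$ as $\delta\to0$, uniformly in $u$. So $\bF$ is a supersolution for all small $\delta$, and \eqref{eq:least} gives $\bL_s\le\bL_{t+\delta}\le\bL_s+\epsilon h$. All three claims follow, because $\epsilon\to0$ as $\delta\to0$ and $h$ is supported in $I^a$.
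\end{proof}

Define $\tau_N=\inf\{t\ge0:\bL_t\text{ is not finite, or }\bX_t\in K\}$.

\begin{proposition}\label{prop:exist}
The pair $(\bL,\tau_N)$ is a solution, and $\bX_{\tau_N}\in K$ if $\tau_N<\infty$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:step} applies at every $t<\tau_N$, since $\bX_{t-}=\bX_t\notin K$. Hence $\bL$ is continuous on $[0,\tau_N)$, and $L^i$ is locally constant at every point of $\{t<\tau_N:i\notin I^a_t\}$. Together with $\bL=\Phi(\bL)$, this gives both conditions of Definition \ref{def:ps}.

Suppose that $\tau_N<\infty$ and $\bX_{\tau_N-}\notin K$. By the same lemma and the closedness of $K$, the process $\bL$ is finite and $\bX$ avoids $K$ near $\tau_N$. This contradicts the definition of $\tau_N$.

In view of these facts and left-continuity, $\tau_N>t$ if and only if $\bL_t$ is finite and the points $\bX_s$, $s\in\mathbb{Q}\cap[0,t]$, are bounded away from $K$. So $\tau_N$ is a stopping time.
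\end{proof}

\begin{proposition}\label{prop:unique}
If $(\bL',\tau')$ is any solution, then almost surely $\tau'\le\tau_N$ and $\bL'=\bL$ on $[0,\tau')$.
\end{proposition}

\begin{proof}
Since $\bL'$ is a supersolution on $[0,t]$ for $t<\tau'$, we have $\bL\le\bL'$ on $[0,\tau')$. To obtain $\tau'\le\tau_N$, it suffices to show that almost surely $\bL$ is not finite at any $t>\tau_N$.

Fix one of the finitely many blocked sets $I$. Choose $v\in\cC$ supported in $I$ and a noisy node $i$ with $v_i>0$. On the event that $\tau_N<\infty$, $I_{\tau_N}=I$ and $\bL_t$ is finite for some $t>\tau_N$, we have $v^\top\bX_{\tau_N}=0$, and so
\[
0\le v^\top\bX_u\le v^\top(\bW_u-\bW_{\tau_N}),\qquad u\in[\tau_N,t].
\]
If $v^\top Av>0$, the strong Markov property shows that the right-hand side almost surely takes negative values immediately after $\tau_N$. If $v^\top Av=0$, the right-hand side vanishes. Then $X^i=0$ on $[\tau_N,t]$, so the nondegenerate Brownian motion $W^i=-\xi_i-(R\bL)_i$ has finite variation on this interval. In both cases the event is null. By Proposition \ref{prop:exist}, $\tau'\le\tau_N$ almost surely.

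Now suppose that $s=\inf\{t<\tau':\bL'_t\ne\bL_t\}<\tau'$. By continuity, $\bX'_s=\bX_s\notin K$, so $J=I^a_s$ satisfies $\rho(Q[J])<1$. Choose $t\in(s,\tau')$ such that $I(\bX'_u)\subset I_s$ for $u\in[s,t]$, and put $D_j=\max_{u\le t}(L'^j_u-L^j_u)\ge0$. For $j\notin J$, Definition \ref{def:ps}\,(ii) makes $L'^j$ constant on $[s,t]$, whence $D_j=0$. Since $\bL$ and $\bL'$ are both fixed points of $\Phi$, we have $D\le QD$. Iterating gives $D\le Q[J]^nD\to0$ on $J$. Thus $D=0$, contrary to the choice of $s$.
\end{proof}

The last ingredient is a piece of linear algebra.

\begin{lemma}\label{lem:cone}
\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If \eqref{eq:D} fails, then $(v^\top R)_j=0$ for all $v\in\cC$ and $j\in\bN^a$.
\item \eqref{eq:D} holds if and only if (a) or (b) of Theorem \ref{thm:ps} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By assumption, $A$ vanishes on $\cC$. Call $j$ \emph{slack} if $(v^\top R)_j<0$ for some $v\in\cC$. For such $j$ and $v$, let $w=v+\epsilon e_j$ with $\epsilon>0$ so small that $(w^\top R)_j<0$. For $k\ne j$ we have $(w^\top R)_k\le-\epsilon q_{jk}$. Hence $w\in\cC$, and every $k$ with an edge $k\to j$ is slack. Moreover, $\epsilon Ae_j=Aw-Av=0$, so $j$ is not noisy. It follows that no path from a noisy node ends at a slack node.

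(ii) Clearly (b) implies \eqref{eq:D}. Under (a), any $v\in\cE(\bN^a)\subset\cC$ has $(v^\top R)_j<0$ on its support, so \eqref{eq:D} holds by (i).

Conversely, assume \eqref{eq:D} and $\rho(Q[\bN^a])\le1$. Among the $v\in\cC$ with $Av\ne0$, choose one with minimal support $S$. By \eqref{eq:inactive}, setting $v$ to zero outside $S^a$ changes neither $Av$ nor $(v^\top R)_j$ for $j\in S^a$. Minimality thus gives $S=S^a$. As $Av\ne0$, the set $S$ contains a noisy node, so it is blocked by Lemma \ref{lem:alt}. Hence $\rho(Q[S])=\rho(Q[\bN^a])=1$. Take $u\in\cE(S)$ and the largest $c$ with $v-cu\ge0$. Since $u^\top R$ vanishes on $S$, the vector $v-cu$ lies in $\cC$, and its support is smaller than $S$. Therefore $cAu=Av\ne0$, and (b) holds with $I=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ps}]
By Propositions \ref{prop:exist} and \ref{prop:unique}, $(\bL,\tau_N)$ is the unique maximal solution. Since $\rho(Q_t)\ge1$ means $\bX_t\in K$, part (i) follows from the definition of $\tau_N$ and Proposition \ref{prop:exist}. Part (ii) is part (i) at time zero. For (iii), consider the identity
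\[
v^\top\bX_t=v^\top\xi+v^\top\bW_t+v^\top R\bL_t,\qquad v\in\cC,\ t<\tau_N.
\]
If (a) or (b) holds, choose $v$ as in \eqref{eq:D}. The nondegenerate Brownian motion $v^\top\xi+v^\top\bW$ is then nonnegative on $[0,\tau_N)$, so $\tau_N<\infty$ almost surely.

Otherwise \eqref{eq:D} fails, and $v^\top\bW\equiv0$ for all $v\in\cC$. Also $v^\top R\bL=0$, by Lemma \ref{lem:cone}\,(i) and because $L^j=0$ for $j\notin\bN^a$ by Definition \ref{def:ps}\,(ii). Thus $v^\top\bX_t=v^\top\xi$ for all $v\in\cC$. By Lemma \ref{lem:alt}\,(ii), whether $x$ belongs to $K$ depends only on which of the numbers $v^\top x$, $v\in\cC$, vanish. So if $\tau_N<\infty$, then $\bX_{\tau_N}\in K$ forces $\xi\in K$. Conversely, $\xi\in K$ gives $\tau_N=0$. Finally, $\xi\in K$ is equivalent to (c), since $\rho(Q_0)\le\rho(Q[\bN^a])\le1$.
\end{proof}

\section{The Mean-Field Limit}\label{sec:mf}

For a nondecreasing function $f\ge0$, define
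\[
L^f_t=\sup_{s\le t}(\alpha f_s-\xi-W_s)_+,\qquad\Psi_t(f)=\ev L^f_t,
\]
and put $X^f=\xi+W-\alpha f+L^f$ where $f$ is finite. The solutions of \eqref{eq:mf} are the finite c\`adl\`ag fixed points of $\Psi$ that start from zero. The map $\Psi$ is monotone and, by dominated convergence, preserves continuity. As before, $\ell=\sup_n\Psi^{\circ n}(0)$ is a nondecreasing, left-continuous, $[0,\infty]$-valued fixed point with $\ell_0=0$, and
\begin{equation}\label{eq:least_mf}
\Psi(f)\le f\text{ on }[0,t]\quad\Longrightarrow\quad\ell\le f\text{ on }[0,t].
\end{equation}
We set $T=\sup\{t:\ell_t<\infty\}$ and $(X,L)=(X^\ell,L^\ell)$.

\begin{lemma}\label{lem:atom}
If $f$ is a finite fixed point of $\Psi$ on $[0,T')$, then $\alpha\pr(X^f_s=0)<1$ for all $s<T'$.
\end{lemma}

\begin{proof}
Let $t\in(s,T')$ and $d=f_t-f_s\ge0$. A nondegenerate centred Gaussian variable $G$ satisfies $\ev(y-G)_+>y_+$ for all $y\in\R$. Since $W_t-W_s$ is independent of $X^f_s$, \eqref{eq:incr} gives
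\[
d\ge\ev\bigl(\alpha d-X^f_s-(W_t-W_s)\bigr)_+>\ev(\alpha d-X^f_s)_+\ge\alpha d\,\pr(X^f_s=0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step_mf}
Let $t\le T$ be finite and suppose that $\alpha\pr(X_{t-}=0)<1$. Then $\ell$ is finite near $t$ and continuous at $t$.
\end{lemma}

\begin{proof}
As $c\searrow0$, we have $c^{-1}\ev(\alpha c-X_{t-})_+\to\alpha\pr(X_{t-}=0)$. Fix any $c>0$ so small that $\ev(\alpha c-X_{t-})_+<c$. Put $s=(t-\delta)_+$, and let $f=\ell$ on $[0,s]$ and $f=\ell_s+c$ on $(s,t+\delta]$. By \eqref{eq:incr},
\[
\Psi_{t+\delta}(f)\le\ell_s+\ev(\alpha c-X_s)_++\ev\max_{s\le u\le t+\delta}|W_u-W_s|.
\]
For small $\delta$, the right-hand side is less than $\ell_s+c$, by bounded convergence. Then $\Psi(f)\le f$ on $[0,t+\delta]$, and \eqref{eq:least_mf} yields $\ell_{t+\delta}\le\ell_s+c$. As $c$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
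For $t<T$, we have $X_{t-}=X_t$ by left-continuity and $\alpha\pr(X_t=0)<1$ by Lemma \ref{lem:atom}. So Lemma \ref{lem:step_mf} shows that $\ell$ is continuous on $[0,T)$, and $(\ell,T)$ is a solution. If $T<\infty$, the same lemma at $t=T$ forces $\alpha\pr(X_T=0)\ge1$. This proves (i), and hence (ii).

Let $(f,T')$ be any solution, possibly with jumps. By \eqref{eq:least_mf}, $\ell\le f$ on $[0,T')$, so $T'\le T$. Suppose that $s=\inf\{t<T':f_t\ne\ell_t\}<T'$. For $t\in(s,T')$, put $D=\sup_{u\le t}(f_u-\ell_u)>0$ and $E_t=\{L^f_t>L^f_{s-}\}$, where $L^f_{0-}=0$. On $[0,t]$ we have $L^f-L\le\alpha D$. Off $E_t$ we even have $L^f\le L$ there, since the two agree before $s$. Taking expectations gives $D\le\alpha D\,\pr(E_t)$, so $\alpha\pr(E_t)\ge1$. On $E_t$, the process $X^f$ has a zero in $[s,t]$. By right-continuity, the events $E_t$ therefore decrease to a subset of $\{X^f_s=0\}$ as $t\searrow s$. This contradicts Lemma \ref{lem:atom}. Hence $(\ell,T)$ is the unique maximal solution.

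We turn to (iii). If $\alpha<1$, then $T=\infty$ by (i). If $\alpha=1$ and $\xi=0$ almost surely, then $T=0$ by (ii). If $\alpha=1$ and $m=\ev[\xi\wedge1]>0$, let $\lambda=1/(2m)$ and $f_t=1+\lambda t$. Time reversal and the identity $\ev\sup_{u\ge0}(W_u-\lambda u)=1/(2\lambda)$ give
\[
\Psi_t(f)\le1-m+\ev\sup_{s\le t}(\lambda s-W_s)=1-m+\lambda t+\ev\sup_{u\le t}(W_u-\lambda u)\le f_t,
\]
so $T=\infty$ by \eqref{eq:least_mf}. If $\alpha>1$, choose $k$ with $p=\pr(\xi\le k)>1/\alpha$. For $t<T$,
\[
\ell_t\ge p\,\ev(\alpha\ell_t-k-W_t)_+\ge p\max\bigl\{\alpha\ell_t-k,\ \ev(-k-W_t)_+\bigr\}.
\]
The first term in the maximum shows that $\ell_t\le pk/(\alpha p-1)$. The second tends to infinity with $t$, so $T<\infty$. Being bounded and nondecreasing, $\ell$ extends continuously to $T$.
\end{proof}

\appendix

\section{Auxiliary Results}\label{sec:app}

The increment formula below is standard and also appears in \cite[Proposition A.1]{BHJ}.

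\begin{lemma}\label{lem:sk}
Let $w\colon[0,\infty)\to\R$ be continuous and $g\colon[0,T)\to\R$ nondecreasing. Put $k_t=\sup_{s\le t}(g_s-w_s)_+$ and $x=w-g+k\ge0$. For $s\le t<T$ and $\omega=\max_{s\le u\le t}|w_u-w_s|$,
\begin{equation}\label{eq:incr}
k_t-k_s=\sup_{s\le u\le t}\bigl(g_u-g_s-x_s-(w_u-w_s)\bigr)_+\le(g_t-g_s-x_s)_++\omega.
\end{equation}
If $0<T<\infty$, then $x_t$ has a finite limit as $t\nearrow T$.
\end{lemma}

\begin{proof}
For the equality, subtract $k_s=x_s+g_s-w_s$ from $k_t=k_s\vee\sup_{s\le u\le t}(g_u-w_u)$. The inequality holds because $g$ is nondecreasing. It implies $k_t-k_s\le g_t-g_s+\omega$, that is, $x_t\le x_s+2\omega$. Letting first $t\nearrow T$ and then $s\nearrow T$ shows that the upper limit of $x$ at $T$ is finite and does not exceed the lower limit.
\end{proof}

\end{document}
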